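\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Line-free sets in $\Z_m^n$ beyond the quadratic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct large subsets of $\Z_m^n$ without long arithmetic progressions. Write $r_k(\Z_m^n)$ for the largest size of a set with no $k$ distinct points in progression, and $\alpha_{k,m}$ for its exponential growth rate in $n$. Trivially $m-1\le\alpha_{m,m}\le m$. We prove that $\alpha_{m,m}=m-o(1)$ for prime powers $m$, and also for almost all integers $m$.

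When $m$ is a power of $2$ we show that
\[
\alpha_{m,m}\ge m\bigl(1-3m^{-\gamma}\bigr),\qquad \gamma=\log_2(17/4)=2.087\ldots.
\]
The exponent exceeds $2$, which is where the known constructions over finite fields stop, and which level sets of polynomials of degree $O(m)$ cannot pass. The proof rests on a recursion from the modulus $p^s$ to the modulus $p^{s+1}$. It also covers shorter progressions, and gives for example $r_4(\Z_4^n)\gg 3.398^n$ and $r_{26}(\Z_{125}^n)\gg123.9^n$.
\end{abstract}

\section{Introduction}

How large can a subset of $\Z_m^n=(\Z/m\Z)^n$ be if it contains no proper arithmetic progression of length $k$, that is, none with $k$ distinct terms? We denote the maximum by $r_k(\Z_m^n)$. For fixed $k\le m$ the quantity of main interest is
\[
\alpha_{k,m}=\liminf_{n\to\infty} r_k(\Z_m^n)^{1/n}.
\]
Elsholtz and Pach \cite{EP} began a systematic study of this problem for general $m$ and $k$. The present paper deals with long progressions, and in particular with the extreme case $k=m$. There the forbidden configurations are the cosets of cyclic subgroups of order $m$, which we call \emph{lines}.

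We first recall what is known in three related directions.

\begin{enumerate}
\item[1)] \emph{Short progressions.} Croot, Lev and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG} proved bounds which give $\alpha_{3,m}<m$ for all $m\ge3$. Pach and Palincza \cite{PP} proved $\alpha_{6,6}<6$, and pointed out that no pair with $\alpha_{k,m}=m$ is known. For lower bounds when $k=3$ see \cite{Edel,EP,EHPS,ER}.

\item[2)] \emph{Lines over prime fields.} The cube $\{1,\ldots,p-1\}^n$ shows that $\alpha_{p,p}\ge p-1$. Modifications of the cube were found by Frankl, Graham and R\"odl \cite{FGR}, by Elsholtz et al.\ \cite{EFF} and by Kov\'acs \cite{Kov}. Algebraic constructions are due to Lin and Wolf \cite{LW} and to F\"uhrer and Taranchuk \cite{FT}. The latter use level sets of polynomials, and their bound gives
\begin{equation}\label{eq:FT}
\alpha_{p,p}\ge p^{\,1-\frac{2}{p(p-1)}}.
\end{equation}
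So the relative loss per dimension is $O(p^{-2}\log p)$, compared with $p^{-1}$ for the cube. The exponent $2$ is the natural limit of such constructions, by the Chevalley--Warning theorem.

\item[3)] \emph{Composite moduli.} For $m=p^s$, Elsholtz and Pach \cite{EP} showed by restricting the digits that
\begin{equation}\label{eq:EP}
\begin{aligned}
\alpha_{p^{s-1}+1,\,m}&\ge m-p+1 &&(s\ge2),\\
\alpha_{p^{s-2}+1,\,m}&\ge m-2p^2+2p &&(s\ge3).
\end{aligned}
\end{equation}
Elsholtz, Klahn and Lipnik \cite{EKL} gave digit constructions for moduli without small prime factors. For $k=m=4$ the exact value $r_4(\Z_4^4)=128$ of \cite{EP} gives $\alpha_{4,4}\ge3.363$ by taking products, and it was left open there how to improve on the product construction when $k=m$. For lines modulo $m=p^s$ with $s\ge2$ we know of no earlier bound better than $m-1+o(1)$.
\end{enumerate}

We show that the loss per dimension drops by a factor of more than $p^2/2$ each time the modulus $p^s$ is multiplied by $p$. For $p=2$ we obtain the factor $17/4$, which is larger than $p^2$. As a result, for large powers of two the line-free sets in $\Z_m^n$ beat the quadratic bound \eqref{eq:FT} by a power of $m$.

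After fixing notation we state the results in Section~\ref{sec:results}. In Section~\ref{sec:asymptotic} we deduce the lower bounds from two theorems on systems of subspaces. The first of these is the recursion, proved in Section~\ref{sec:reformulation}. The second is the construction, given in Section~\ref{sec:construction}. Section~\ref{sec:limits} shows how far the old and the new method can go.

\section{Notation}

The symbols $O$, $o$, $\ll$ and $\gg$ have their usual meaning, and $\log$ without a base is the natural logarithm. We allow $k=m=2$, where $r_2(\Z_2^n)=1$, and we put $r_k(\Z_m^0)=1$. We measure the loss of the largest line-free sets by
\[
\beta_m(n)=1-\frac{r_m(\Z_m^n)}{m^n},\qquad \delta_m=\log\frac{m}{\alpha_{m,m}}.
\]
Note that $\alpha_{m,m}\ge m(1-\delta_m)$. If $m=p^s$, then $\{a+td:t\in\Z_m\}$ is a line exactly when $d\not\equiv0\pmod p$. In particular, for such $m$ a product of line-free sets is line-free.

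The standard bilinear form on $\F_p^n$ is written $x\cdot y$, and $\nabla P$ is the vector of formal partial derivatives of a polynomial $P$. Subspaces are always linear. We write $N_j$ for the norm from $\F_{p^j}$ to $\F_p$, expressed in a fixed basis. It is a homogeneous polynomial of degree $j$ in $j$ variables whose only zero in $\F_p^j$ is $0$.

\section{Results and methods}\label{sec:results}

Throughout, $\gamma=\log_2(17/4)=2.0874\ldots$. Our main result is the following.

\begin{theorem}\label{thm:two}
Let $m=2^s$, $s\ge1$. Then
\[
\alpha_{m,m}\ge m\cdot 2^{-(4/17)^{s-1}}\ge m\bigl(1-3m^{-\gamma}\bigr).
\]
\end{theorem}

\begin{corollary}
We have
\[
r_4(\Z_4^n)\gg3.398^n,\qquad r_8(\Z_8^n)\gg7.698^n,\qquad r_{16}(\Z_{16}^n)\gg15.856^n.
\]
\end{corollary}

There is also a version in bounded dimension. The cube has density tending to $0$ as soon as $n/m\to\infty$. In contrast, one can keep almost every point in dimensions well beyond $m^2$.

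\begin{theorem}\label{thm:dense}
For every $0<\gamma'<\gamma$ there is an $\varepsilon>0$ such that, for all $m=2^s$ and $n\le m^{\gamma'}$,
\[
r_m(\Z_m^n)\ge\bigl(1-O_{\gamma'}(m^{-\varepsilon})\bigr)m^n .
\]
\end{theorem}

For powers of an arbitrary prime the method gives the next bound. Its first case $s=1$ is \eqref{eq:FT}.

\begin{theorem}\label{thm:primepower}
Let $p$ be a prime and $s\ge1$. Then
\[
\delta_{p^s}\le\frac{2\log p}{p(p-1)}\left(\frac{2}{p^2+3p-2}\right)^{s-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:general}
Let $p$ be a prime factor of $m$. Then
\[
\alpha_{m,m}\ge m-\frac{4\log m}{p-1}.
\]
\end{theorem}

These two theorems determine the growth rate up to an error which tends to zero.

\begin{corollary}\label{cor:o1}
We have $\alpha_{m,m}=m-o(1)$ as $m$ tends to infinity through the prime powers, and also through a set of integers of natural density $1$.
\end{corollary}

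Bounds for lines carry over to shorter progressions.

\begin{theorem}\label{thm:short}
Let $m=p^s$ and $p\le k\le m$. Put $j=\lfloor\log_pk\rfloor$ and $e=\lceil\log_pk\rceil$. Then
\[
\alpha_{k,m}\ge m\exp\bigl(-(s-e+1)\,\delta_{p^j}\bigr).
\]
In particular, if $m$ is a power of $2$, then for all $2\le k\le m$
\[
\alpha_{k,m}\ge m\bigl(1-O(k^{-\gamma}\log(2m/k))\bigr).
\]
\end{theorem}

For fixed $p$ and large $s$, both bounds in \eqref{eq:EP} therefore improve to $m-o(1)$. The table compares Theorems~\ref{thm:primepower} and~\ref{thm:short} with examples listed in \cite{EP}.
\[
\begin{array}{c|cccccc}
k&10&6&26&26&82&102\\
m&27&125&125&625&729&101^2\\ \hline
\text{bound }\eqref{eq:EP}&25&85&121&585&717&10101\\
\text{new bound}&25.79&90.59&123.94&614.5&727.95&10191.6
\end{array}
\]
For some small parameters, such as $(k,m)=(5,8)$ or $(4,27)$, the digit construction remains better.

We now describe the method. It depends on a problem about subspaces which does not involve the modulus $p^s$ at all. A system of subspaces $H(x)\le\F_p^n$, indexed by $x\in\F_p^n$, is called \emph{transversal} if for every $x$ and every $z\ne0$ there is a $t\in\F_p$ with
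\[
z\notin H(x+tz).
\]
So every line leaves the subspace attached to at least one of its points. For $p=2$ the condition reads
\begin{equation}\label{eq:binary}
x+y\in H(x)\cap H(y)\ \Longrightarrow\ x=y.
\end{equation}
This is the subspace case of the condition by which Elsholtz and Pach \cite{EP} reformulated $r_4(\Z_4^n)$.

Let $c_p(n)$ be the least possible average of $\codim H(x)$ in a transversal system in $\F_p^n$. If $H$ and $H'$ are transversal, then so is the system $H(x)\times H'(x')$. Hence $c_p$ is subadditive, and by Fekete's lemma
\[
\kappa_p:=\lim_{n\to\infty}\frac{c_p(n)}n=\inf_{n\ge1}\frac{c_p(n)}n .
\]
The point is that one transversal system can be used again for every $p$-adic digit, and that the gains multiply.

\begin{theorem}\label{thm:lift}
Let $q=p^s$, $s\ge1$. For every transversal system in $\F_p^n$,
\begin{equation}\label{eq:lift}
\beta_{pq}(n)\le\frac1{p^n}\sum_{x\in\F_p^n}\beta_q\bigl(\codim H(x)\bigr).
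\end{equation}
Consequently $\delta_{pq}\le\kappa_p\,\delta_q$.
\end{theorem}

\begin{theorem}\label{thm:kappa}
\leavevmode
\begin{itemize}
\item[a)] For every prime $p$ there is a transversal system of hyperplanes in dimension $(p^2+3p-2)/2$. Hence $\kappa_p\le2/(p^2+3p-2)$.
\item[b)] We have $\kappa_2\le4/17$.
\end{itemize}
\end{theorem}

In part a) we take the tangent hyperplanes of a sum of norm forms. For $p=2$ this gives $16$ hyperplanes in $\F_2^4$. Such a system was found by hand in \cite{EP}, where it proves $r_4(\Z_4^4)\ge128$. Inserting products of this system into \eqref{eq:lift} gives $\beta_{2q}(4n)\le\beta_q(n)$, and so an explicit line-free set of density $1/2$ in $\Z_m^n$ for $m=2^s$ and $n=m^2/4$.

To pass the exponent $2$ we must beat the product of $N$ copies of this system, which has dimension $4N$ and uses $N$ linear equations at each point. At a typical point, one eighth of the copies are in a special position, where their equation can be made to test one more linear form at no cost. Repeating this adds $N/8+N/16+\cdots=N/4$ dimensions, which gives part b). The general idea of improving a product by attaching further coordinates appears in the work of Edel \cite{Edel} on caps. See also Hametner and Tyrrell \cite{HT}, who show that no fixed cap set is asymptotically optimal under products. Here the recursion turns such a constant improvement into a better exponent.

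Finally we record two limitations. A map $P$ between abelian groups has \emph{degree at most $D$} if $\Delta_{h_0}\cdots\Delta_{h_D}P=0$ for all $h_0,\ldots,h_D$, where $\Delta_hP(x)=P(x+h)-P(x)$.

\begin{proposition}\label{prop:barrier}
Let $m=2^s$, and let $P:\Z_m^n\to\F_2^c$ have degree at most $D$. If $n>cD(m-1)$, then every non-empty level set of $P$ contains a line.
\end{proposition}

Taking the largest level set guarantees density $2^{-c}$. By the proposition, for $D=O(m)$ this cannot prove more than $\delta_m\ll m^{-2}$. This is the barrier in the title. Our own method has a limit too.

\begin{proposition}\label{prop:limit}
We have $\kappa_2>0.11$.
\end{proposition}

So the best exponent obtainable from Theorem~\ref{thm:lift} lies between $2.087$ and $3.185$. We do not improve \eqref{eq:FT} for prime moduli, and we prove no upper bounds on $r_k(\Z_m^n)$. In particular, we do not decide whether $\alpha_{k,m}<m$ always holds.

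\section{Proofs of the asymptotic lower bounds}\label{sec:asymptotic}

In this section we assume Theorems~\ref{thm:lift} and~\ref{thm:kappa}. We begin with a proof of \eqref{eq:FT}, included for completeness.

\begin{lemma}[see \cite{FT}]\label{lem:base}
For every prime $p$ we have $\delta_p\le\frac{2\log p}{p(p-1)}$.
\end{lemma}

\begin{proof}
Let $n=p(p-1)/2$, write $x=(x_1,\ldots,x_{p-1})$ with $x_j\in\F_p^j$, and put $P(x)=\sum_jN_j(x_j)$. Let $z\ne0$, and let $j$ be maximal with $z_j\ne0$. Then $P(x+tz)$ is a polynomial in $t$ of degree exactly $j$, with leading coefficient $N_j(z_j)$. As $1\le j<p$, it is not constant on $\F_p$. So all level sets of $P$ are line-free, and one of them has density at least $1/p$. Now take products.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:primepower}]
Theorem~\ref{thm:lift} gives $\delta_{p^s}\le\kappa_p^{s-1}\delta_p$. With Lemma~\ref{lem:base} and Theorem~\ref{thm:kappa}\,a) this is Theorem~\ref{thm:primepower}. For $m=2^s$ part b) gives instead
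\[
\delta_m\le(4/17)^{s-1}\log2=\tfrac{17}{4}(\log2)\,m^{-\gamma}<3m^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Choose $\kappa$ with $4/17<\kappa<2^{-\gamma'}$. There is a constant $C$ with $c_2(n)\le\kappa n+C$ for all $n\ge0$. Let $q\ge2$ be a power of $2$. We claim that for all $j,n\ge0$
\[
\beta_{2^jq}(n)\le\frac1q\Bigl(\kappa^jn+C\sum_{0\le i<j}\kappa^i\Bigr).
\]
For $j=0$ this follows from the line-free set $(\Z_q\setminus\{0\})^n$. The right-hand side is an increasing affine function of $n$, so the step from $j$ to $j+1$ follows from \eqref{eq:lift}, applied to a system of average codimension $c_2(n)$.

Put $\eta=\gamma'/\log_2(1/\kappa)<1$. For large $s$ take $j=\lceil\eta s\rceil<s$ and $q=2^{s-j}$. Then $\kappa^jn\le1$, and therefore $\beta_m(n)\ll1/q\ll m^{-(1-\eta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $B\subseteq\Z_{p^j}^n$ be a largest line-free set. Represent the coordinates of $a\in\Z_m^n$ by integers in $[0,m)$, and for $0\le v\le s-e$ put
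\[
A_v=\{a\in\Z_m^n:\ \lfloor a/p^v\rfloor\bmod p^j\in B\},
\]
where the integer part is taken in each coordinate. Since $v+j\le s$, the set $A_v$ has the same density as $B$. If $d=p^vd'$ with $d'\not\equiv0\pmod p$, then
\[
\lfloor(a+td)/p^v\rfloor\equiv\lfloor a/p^v\rfloor+td'\pmod{p^j}.
\]
For $0\le t<p^j$ these points form a line. As $k\ge p^j$, no translate of $A_v$ contains a $k$-term progression with difference $d$.

The difference of a proper $k$-term progression has order at least $p^e$, so it has the above form for some $v\le s-e$. Hence any intersection of translates of $A_0,\ldots,A_{s-e}$ is free of such progressions. For independent random translates its expected density is $(1-\beta_{p^j}(n))^{s-e+1}$, which gives the first bound. The second follows from $\delta_{2^j}<3\cdot2^{-j\gamma}$ and $2^j>k/2$.
\end{proof}

\section{Subspace reformulation}\label{sec:reformulation}

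In this section $q=p^s$ with $s\ge1$. We prove Theorem~\ref{thm:lift}, and then Theorem~\ref{thm:general} by the same idea. Both proofs use the following consequence of the definition of $\delta_q$: for every $\varepsilon>0$ there is a constant $C=C(q,\varepsilon)$ with
\begin{equation}\label{eq:uniform}
1-\beta_q(c)\ge C^{-1}\exp\bigl(-(\delta_q+\varepsilon)c\bigr)\qquad\text{for all }c\ge0 .
\end{equation}

\subsection{From the modulus $q$ to the modulus $pq$}

To exclude the directions outside a subspace, one only has to pay for its codimension.

\begin{lemma}\label{lem:pull}
Let $H\le\F_p^n$ have codimension $c$. There is a set $B(H)\subseteq\Z_q^n$ of density $1-\beta_q(c)$ which contains no line $\{a+td:t\in\Z_q\}$ with $d\bmod p\notin H$.
\end{lemma}

\begin{proof}
For $c=0$ take the whole group. Otherwise choose an integer $c\times n$ matrix $\Phi$ whose reduction modulo $p$ has kernel $H$. One of its $c\times c$ minors is a unit modulo $q$, so $\Phi:\Z_q^n\to\Z_q^c$ is onto. Let $B(H)$ be the preimage of a largest line-free set. If $d\bmod p\notin H$, then $\Phi d\not\equiv0\pmod p$. So $\Phi$ maps every line with difference $d$ onto a line, and $B(H)$ contains no such line.
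\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
For each $x\in\F_p^n$ fix a representative $\tilde x\in\Z_{pq}^n$. Every element of $\Z_{pq}^n$ has a unique expression $\tilde x+pu$ with $x\in\F_p^n$ and $u\in\Z_q^n$. Put
\[
A=\{\tilde x+pu:\ x\in\F_p^n,\ u\in B(H(x))\}.
\]
The complement of $A$ has the density on the right of \eqref{eq:lift}.

Suppose that $A$ contains a line with difference $d$, and let $z=d\bmod p\ne0$. Modulo $p$ this line becomes a line of $\F_p^n$ with direction $z$. By transversality it has a point $\tilde x+pu$ with $z\notin H(x)$. It then also contains the points $\tilde x+p(u+td)$ for all $t\in\Z_q$. Thus $B(H(x))$ contains a line with difference $d\bmod q$, contrary to Lemma~\ref{lem:pull}. This proves \eqref{eq:lift}.

Now take a system of average codimension $c_p(n)$. By \eqref{eq:lift}, \eqref{eq:uniform} and the convexity of the exponential function,
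\[
1-\beta_{pq}(n)\ge C^{-1}\exp\bigl(-(\delta_q+\varepsilon)\,c_p(n)\bigr).
\]
Taking $n$-th roots gives $\delta_{pq}\le\kappa_p(\delta_q+\varepsilon)$, and $\varepsilon>0$ was arbitrary.
\end{proof}

\subsection{General moduli}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:o1}]
Write $m=qm'$ with $q=p^s$ and $p\nmid m'$. Since $2p/(p^2+3p-2)\le1/2$, Theorem~\ref{thm:primepower} gives
\begin{equation}\label{eq:qdelta}
q-\alpha_{q,q}\le q\,\delta_q\le\frac{2\log p}{p-1}\cdot2^{1-s}.
\end{equation}
This settles the case $m'=1$, so let $m'\ge2$. We identify $\Z_m^n$ with $\Z_q^n\times\Z_{m'}^n$. Every line is then a product $L\times L'$ of lines in the two factors.

Put $c=\lfloor(1+2\log_pm')n/m'\rfloor+1$. For each $b\in\Z_{m'}^n$ let $H_b$ be the kernel of a uniformly random $c\times n$ matrix over $\F_p$, chosen independently. For a fixed line $L'$ and a fixed non-zero $z\in\F_p^n$, the probability that $z\in H_b$ for all $b\in L'$ is $p^{-cm'}$. The number of pairs $(L',z)$ is at most $(m')^{2n}p^n<p^{cm'}$. So we can fix the $H_b$ in such a way that this happens for no pair.

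By Lemma~\ref{lem:pull} the set $\bigcup_bB(H_b)\times\{b\}$ is line-free. By \eqref{eq:uniform} its density is at least $C^{-1}\exp(-(\delta_q+\varepsilon)c)$. Hence $\delta_m\le\delta_q(1+2\log_pm')/m'$, and with \eqref{eq:qdelta} we get
\[
m-\alpha_{m,m}\le m\,\delta_m\le\frac{2\log p+4\log m'}{p-1}\le\frac{4\log m}{p-1}.
\]

For the corollary, the right-hand side of \eqref{eq:qdelta} tends to $0$ as $q\to\infty$. The second assertion follows from the standard fact that almost all integers $m$ have a prime factor larger than $(\log m)^2$.
\end{proof}

\section{Construction, Proof of Theorem~\ref{thm:kappa}}\label{sec:construction}

\subsection{Tangent hyperplanes}

In characteristic $p$ a derivative has no term $t^{p-1}$. This lets us use a norm form whose degree is larger than the number of points on a line.

\begin{lemma}\label{lem:norm}
For all $x,z\in\F_p^{2p-1}$,
\[
\sum_{t\in\F_p}\nabla N_{2p-1}(x+tz)\cdot z=N_{2p-1}(z).
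\]
\end{lemma}

\begin{proof}
Write $f(t)=N_{2p-1}(x+tz)=\sum_{i\le2p-1}f_it^i$, so that $f_{2p-1}=N_{2p-1}(z)$. The left-hand side is $\sum_tf'(t)$. The sum of $t^i$ over $\F_p$ is $-1$ if $i$ is a positive multiple of $p-1$, and $0$ otherwise. Hence
\[
\sum_{t\in\F_p}f'(t)=-pf_p-(2p-1)f_{2p-1}=f_{2p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}\,a)]
Write $x=(x_1,\ldots,x_{p-1},x_{2p-1})$ with $x_j\in\F_p^j$. The dimension is $p(p-1)/2+2p-1=(p^2+3p-2)/2$. Put
\[
P(x)=N_{2p-1}(x_{2p-1})+\sum_{j=1}^{p-1}N_j(x_j),\qquad H(x)=\{z:\nabla P(x)\cdot z=0\}.
\]
Because of the linear term $N_1$, each $H(x)$ is a hyperplane. Fix $x$ and $z\ne0$, and let $g(t)=\nabla P(x+tz)\cdot z$ be the derivative of $P(x+tz)$. We must find $t\in\F_p$ with $g(t)\ne0$.

The norms $N_1,\ldots,N_{p-1}$ contribute to $g$ a polynomial of degree at most $p-2$, whose sum over $\F_p$ vanishes. If $z_{2p-1}\ne0$, then Lemma~\ref{lem:norm} gives $\sum_tg(t)=N_{2p-1}(z_{2p-1})\ne0$. Otherwise let $j\le p-1$ be maximal with $z_j\ne0$. Then $g$ has degree $j-1<p$ and leading coefficient $jN_j(z_j)\ne0$, so it does not vanish on all of $\F_p$.
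\end{proof}

\subsection{Using each equation more than once}

From now on $p=2$. Let $V_0=\F_2^3$ and $V_j=V_{j-1}\times\F_2$. Define maps $\varphi_j:V_j\to V_j$ by $\varphi_0=\nabla N_3$ and
\[
\varphi_j(a,\omega)=\bigl(\varphi_{j-1}(a),\ \varphi_{j-1}(a)\cdot a+\omega\bigr)\qquad(a\in V_{j-1},\ \omega\in\F_2).
\]
By induction $\varphi_j(0)=0$. For $a,b\in V_j$ put
\[
F_j(a,b)=\bigl(\varphi_j(a)+\varphi_j(b)\bigr)\cdot(a+b).
\]

\begin{lemma}\label{lem:local}
Let $a=(u,\omega_1,\ldots,\omega_J)$ and $b=(u',\omega_1',\ldots,\omega_J')$ be elements of $V_J$, where $u,u'\in\F_2^3$. Then $F_J(a,b)=1$ in each of the following cases.
\begin{itemize}
\item[(i)] $\omega_j=\omega_j'$ for all $j$, and $u\ne u'$.
\item[(ii)] Some $\omega_j$ differs from $\omega_j'$, and for the largest such $j$ we have $u=0$ and $\omega_1=\cdots=\omega_{j-1}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar a,\bar b\in V_{j-1}$ and $\omega\in\F_2$. Directly from the definition,
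\[
F_j\bigl((\bar a,\omega),(\bar b,\omega)\bigr)=F_{j-1}(\bar a,\bar b).
\]
So equal final coordinates can be deleted. In case (i) this leaves $F_0(u,u')$, which equals $N_3(u+u')=1$ by Lemma~\ref{lem:norm}. In case (ii) it leaves an expression of the form
\[
F_j\bigl((0,\omega),(\bar b,\omega+1)\bigr)
=\varphi_{j-1}(\bar b)\cdot\bar b+\omega+\bigl(\varphi_{j-1}(\bar b)\cdot\bar b+\omega+1\bigr)=1.\qedhere
\]
\end{proof}

It is essential that case (ii) puts no condition on $u',\omega_1',\ldots,\omega_{j-1}'$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}\,b)]
Fix $J\ge1$, let $N$ be a multiple of $2^{J+2}$, and put $n_j=N/2^{j+2}$ for $1\le j\le J$. We work in the space
\[
X=(\F_2^3)^N\times\F_2^{n_1}\times\cdots\times\F_2^{n_J}\times\F_2^N,
\qquad \dim X=\Bigl(\frac{17}4-\frac1{2^{J+2}}\Bigr)N.
\]
The components of $x\in X$ are denoted by $u_i(x)\in\F_2^3$, $w_j(x)\in\F_2^{n_j}$ and $v_i(x)\in\F_2$, where $1\le i\le N$ and $1\le j\le J$.

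\smallskip
{\bf Step 1.} We define the system.
\smallskip

Let $\ell_{ij}:\F_2^{n_j}\to\F_2$ be linear forms, to be chosen in Step 3. They give linear maps $\pi_i:X\to V_J$,
\[
\pi_i(x)=\bigl(u_i(x),\ \ell_{i1}(w_1(x)),\ \ldots,\ \ell_{iJ}(w_J(x))\bigr).
\]
For $x\in X$ and $1\le j\le J$ put
\begin{align*}
I_j(x)&=\{i:\ u_i(x)=0\text{ and }\ell_{ih}(w_h(x))=0\text{ for all }h<j\},\\
K_j(x)&=\{w\in\F_2^{n_j}:\ \ell_{ij}(w)=0\text{ for all }i\in I_j(x)\},
\end{align*}
and choose a subspace $W_j(x)$ with $\F_2^{n_j}=K_j(x)\oplus W_j(x)$. Let $H(x)$ consist of all $z\in X$ which satisfy
\begin{align}
\varphi_J(\pi_i(x))\cdot\pi_i(z)+v_i(z)&=0&&(1\le i\le N),\label{eq:rows}\\
w_j(z)&\in W_j(x)&&(1\le j\le J).\label{eq:extra}
\end{align}
These conditions are linear in $z$, and
\begin{equation}\label{eq:codim}
\codim H(x)\le N+\sum_{j=1}^J\dim K_j(x).
\end{equation}

\smallskip
{\bf Step 2.} The system is transversal for every choice of the forms.
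\smallskip

We verify \eqref{eq:binary}. Let $z=x+y\in H(x)\cap H(y)$. Adding the equations \eqref{eq:rows} for $x$ and for $y$ gives
\begin{equation}\label{eq:sum}
F_J(\pi_i(x),\pi_i(y))=0\qquad\text{for all }i.
\end{equation}
Suppose that some $w_j(z)$ is non-zero, and take $j$ maximal. By \eqref{eq:extra} we have $w_j(z)\notin K_j(x)$, so there is an $i\in I_j(x)$ with $\ell_{ij}(w_j(z))=1$. Then $a=\pi_i(x)$ and $b=\pi_i(y)$ satisfy condition (ii) of Lemma~\ref{lem:local}, which contradicts \eqref{eq:sum}.

Hence $w_j(z)=0$ for all $j$. Now Lemma~\ref{lem:local}\,(i) and \eqref{eq:sum} give $u_i(z)=0$ for all $i$. So $\pi_i(z)=0$, and \eqref{eq:rows} gives $v_i(z)=0$ for all $i$. Thus $z=0$.

\smallskip
{\bf Step 3.} For suitable forms the average codimension is at most $N+J(1+\sqrt N)$.
\smallskip

Choose $x\in X$ and all the forms $\ell_{ij}$ uniformly and independently at random, and fix $j$. Condition first on $w_1(x),\ldots,w_J(x)$. The $N$ events $i\in I_j(x)$ are then independent, and each has probability at least $2^{-3}\cdot2^{-(j-1)}=2^{-j-2}$. So $|I_j(x)|$ has conditional mean at least $n_j$ and conditional variance at most $N$. It follows that
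\[
\E\max\bigl(0,\,n_j-|I_j(x)|\bigr)\le\sqrt N .
\]
The set $I_j(x)$ is independent of $\ell_{1j},\ldots,\ell_{Nj}$. Given this set, each non-zero $w\in\F_2^{n_j}$ lies in $K_j(x)$ with probability $2^{-|I_j(x)|}$. So the conditional mean of $|K_j(x)|$ is at most $1+2^{n_j-|I_j(x)|}$. By the concavity of the logarithm,
\[
\E\dim K_j(x)\le\E\log_2\bigl(1+2^{n_j-|I_j(x)|}\bigr)\le1+\sqrt N .
\]
We sum over $j$ and use \eqref{eq:codim}. Some choice of the forms then has the stated average over $x$.

\smallskip
Altogether,
\[
\kappa_2\le\frac{N+J(1+\sqrt N)}{(17/4-2^{-J-2})N}.
\]
Letting first $N$ and then $J$ tend to infinity gives $\kappa_2\le4/17$.
\end{proof}

\section{Limits of the two methods}\label{sec:limits}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Fix $a\in\Z_m^n$, and let $e_1,\ldots,e_n$ be the standard generators. For $1\le t<m$ consider $P(a+td)-P(a)$ as a function of $d\in\{0,1\}^n$, and write it as a multilinear polynomial with coefficients in $\F_2^c$. For a non-empty set $S$ of indices, the coefficient of $\prod_{i\in S}d_i$ is $\bigl(\prod_{i\in S}\Delta_{te_i}\bigr)P(a)$. This vanishes if $|S|>D$.

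So the conditions $P(a+td)=P(a)$ form a system of $c(m-1)$ equations of degree at most $D$ in $n$ variables over $\F_2$. By the Chevalley--Warning theorem the number of solutions is even. Besides $d=0$ there is thus a non-zero solution $d\in\{0,1\}^n$. It has order $m$, and $P$ is constant on the line $\{a+td:t\in\Z_m\}$.
\end{proof}

The last proof is a rank argument, close to the one used in \cite{EP} for subspace systems without three-term progressions.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\kappa_2<\lambda<1/2$, and take a transversal system in $\F_2^n$ of average codimension $c_2(n)$. By Markov's inequality, the set $Y$ of all $x$ with $\codim H(x)\le\lambda n$ satisfies $|Y|\gg_\lambda2^n$ for large $n$.

Let $M$ be the $Y\times Y$ matrix over $\F_2$ whose $(x,y)$ entry is $1$ if $x+y\in H(x)$, and $0$ otherwise. Each row is a polynomial in $y$ of degree at most $\lambda n$. So the rank of $M$ is at most $\sum_{i\le\lambda n}\binom ni\le2^{h(\lambda)n}$, where $h$ is the binary entropy function. By \eqref{eq:binary}, the entrywise product of $M$ and its transpose is the identity matrix. This product is a submatrix of $M\otimes M^{T}$, and therefore $|Y|\le2^{2h(\lambda)n}$.

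It follows that $h(\lambda)\ge1/2$ for all such $\lambda$, and so $h(\kappa_2)\ge1/2$. As $h(0.11)=0.4999\ldots$, we get $\kappa_2>0.11$.
\end{proof}

\end{document}
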